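\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\title[A short proof of measurable rigidity]{A short proof of measurable rigidity for conformal structures over hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Butler's theorem that a measurable conformal structure invariant under a H\"older linear cocycle over a subshift of finite type agrees almost everywhere with a H\"older one. We insert an arbitrary finite word between a typical past and a typical future, and deduce from one telescoping sum that the cocycle grows subexponentially. No periodic orbits, holonomies or multiplicative ergodic theory are needed. The H\"older regularity of measurable solutions of the cohomological equation follows in a few lines.
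\end{abstract}
\maketitle

\section{Introduction}
Two regularity questions lie behind this paper. Given a H\"older linear cocycle over a hyperbolic system, must a measurable solution of its cohomological equation be continuous? Must a measurable invariant conformal structure be continuous? Butler \cite{Bu} answered both in the affirmative, with no restriction on the growth of the cocycle, and used the second answer to characterize closed manifolds of constant negative curvature. Our aim is to prove his main theorem by a much shorter route.

We keep the setting of \cite{Bu}. For an $\ell\times\ell$ matrix $(q_{ij})$ of zeros and ones, let $f$ be the left shift on
\[
\Sigma=\{(x_n)_{n\in\Z}: q_{x_nx_{n+1}}=1 \text{ for all } n\}.
\]
H\"older exponents refer to the metric
\[
\rho_\tau(x,y)=e^{-\tau N(x,y)},\qquad N(x,y)=\sup\{N\geq 0: x_n=y_n \text{ for } |n|<N\},
\]
for a fixed $\tau>0$. A map $A:\Sigma\to GL(d,\R)$ generates the \emph{linear cocycle} given by $A^0(x)=I$ and
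\[
A^n(x)=A(f^{n-1}x)\cdots A(fx)A(x),\qquad A^{-n}(x)=A^n(f^{-n}x)^{-1}\qquad(n\geq1),
\]
which we also call $A$. Throughout, $\mu$ is an ergodic $f$-invariant probability measure with full support and local product structure (see Section \ref{sec:defs}). The answer to the first question is the following.

\begin{thm}[{\cite[Theorem 1.4]{Bu}}]\label{coboundary}
Let $A$ be an $\alpha$-H\"older cocycle, and let $P:\Sigma\to GL(d,\R)$ be a measurable map with $A(x)=P(fx)P(x)^{-1}$ for $\mu$-a.e.\ $x$. Then $P$ agrees $\mu$-a.e.\ with an $\alpha$-H\"older map $\Sigma\to GL(d,\R)$ that solves this equation everywhere.
\end{thm}

The scalar case is due to Liv\v{s}ic \cite{Liv}. Before \cite{Bu}, the matrix case had been proved under bunching hypotheses by Pollicott and Walkden \cite{PW} and by Sadovskaya \cite{S15}.

Theorem \ref{coboundary} follows from the answer to the second question. Let $\mathcal C^d$ be the space of \emph{conformal structures} on $\R^d$, that is, of inner products up to scale. We represent its points by positive definite symmetric matrices of determinant one, and give it the distance of the symmetric space $SL(d,\R)/SO(d,\R)$.

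\begin{defn}\label{defn:invariant}
A map $\eta:\Sigma\to\mathcal C^d$ is \emph{$A$-invariant at $x$} if $A(x)^T\eta_{fx}A(x)$ is a scalar multiple of $\eta_x$. The cocycle $A$ \emph{preserves the measurable conformal structure} $\eta$ if $\eta$ is measurable and is $A$-invariant at $\mu$-a.e.\ point.
\end{defn}

\begin{thm}[{\cite[Theorem 1.6]{Bu}}]\label{main}
Suppose that an $\alpha$-H\"older cocycle $A$ preserves a measurable conformal structure $\eta$. Then $\eta$ agrees $\mu$-a.e.\ with an $\alpha$-H\"older map $\hat\eta:\Sigma\to\mathcal C^d$ that is $A$-invariant at every point.
\end{thm}

Earlier versions of Theorem \ref{main} assumed that $\eta$ is sufficiently integrable (de la Llave and Sadovskaya \cite{LS}) or that the distortion $\|A^n(x)\|\|A^n(x)^{-1}\|$ grows slowly, uniformly in $x$ (Kalinin and Sadovskaya \cite{KS10,KS13}). The difficulty in general is to obtain such a uniform bound from an almost everywhere hypothesis.

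Butler obtains it in four stages. He works on the blocks where Viana \cite{V08} constructed holonomies, and shows that each block lies in the support of the restriction of $\mu$ to a larger one. He extends $\eta$ to all the blocks. He excludes a periodic orbit with a positive exponent by building from it a sequence of periodic orbits inside a single block. Finally, he passes from periodic orbits to uniform estimates through Kalinin's approximation theorem for Lyapunov exponents \cite{Kal}. DeWitt \cite{DW} extended this scheme to certain block triangular cocycles. The work of Zou and Cao \cite{ZC} on the cohomological equation for Banach cocycles also uses periodic approximation of exponents. We know of no earlier proof of Theorem \ref{main} that avoids periodic orbits.

We replace these four stages by one observation. The structure $\eta$ is bounded on the whole local unstable set of a typical point, and on the whole local stable set, apart from a fixed null set. If we insert \emph{any} word between a typical past and a typical future, then $\eta$ is therefore bounded at both ends of the word, and so the matrix product along the word is bounded (Lemma \ref{splice}). A telescoping sum turns this into uniform subexponential growth (Proposition \ref{growth}). The only results we quote are the theorems of Lusin, Birkhoff and Fubini, and Fekete's lemma on subadditive sequences.

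Several ingredients are borrowed, although we prove all that we need. The use of simultaneous returns to a Lusin set in Lemma \ref{leaves}, and the passage from leaves to the whole space in Section \ref{conclusion}, go back to Liv\v{s}ic; for conformal structures see \cite{KS10} and \cite[Proposition 4.4]{KS13}. That one good orbit controls its entire local leaf is a feature of \cite[Proposition 2.5]{V08}. Typical tails are attached to words in \cite[Lemma 4.5]{Bu}, but there the word is taken from a point already known to lie in a block. Grabarnik and Guysinsky \cite{GG} compare products along nearby orbits by a telescoping sum and the maximal growth rate, in combination with the Karlsson--Margulis lemma and periodic orbits. Our contribution is Lemma \ref{splice} and the direct deduction of Proposition \ref{growth} from it.

\section{Reduction to Theorem \ref{main}}
Theorem \ref{coboundary} is the case $B\equiv I$ of the next statement. In \cite[Corollary 2.1]{Bu} it is deduced from Theorem \ref{main} together with a theorem of Sadovskaya \cite{S15}. Doubling the dimension shows that Theorem \ref{main} alone is enough. For the geometric application of Theorem \ref{main} we refer to \cite[Section 2]{Bu}.

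\begin{cor}\label{conjugacy}
Let $A$ and $B$ be $\alpha$-H\"older cocycles, and suppose that $B$ preserves a measurable conformal structure $\eta$. Let $P:\Sigma\to GL(d,\R)$ be measurable, with $A(x)=P(fx)B(x)P(x)^{-1}$ for $\mu$-a.e.\ $x$. Then $P$ agrees $\mu$-a.e.\ with an $\alpha$-H\"older map $\Sigma\to GL(d,\R)$ that solves this equation everywhere.
\end{cor}

\begin{proof}
Put $|v|_x^2=v^T\eta_xv$, and consider on $\R^d\oplus\R^d$ the positive definite form
\[
\Gamma_x(v,u)=|P(x)^{-1}v+u|_x^2+|u|_x^2 .
\]
Since $P(fx)^{-1}A(x)v+B(x)u=B(x)(P(x)^{-1}v+u)$, the cocycle $A\oplus B$ preserves the conformal class of $\Gamma$. By Theorem \ref{main}, this class agrees a.e.\ with an $\alpha$-H\"older map to $\mathcal C^{2d}$. The matrix of $\Gamma$ is
\[
\begin{pmatrix}\Gamma_{11}&\Gamma_{12}\\ \Gamma_{21}&\Gamma_{22}\end{pmatrix}
=\begin{pmatrix}(P^{-1})^T\eta P^{-1}&(P^{-1})^T\eta\\ \eta P^{-1}&2\eta\end{pmatrix},
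\]
so $P=\Gamma_{11}^{-1}\Gamma_{12}$ and $P^{-1}=2\Gamma_{22}^{-1}\Gamma_{21}$. Both expressions are unchanged by scaling $\Gamma$, and define smooth functions on $\mathcal C^{2d}$. Hence $P$ and $P^{-1}$ agree a.e.\ with $\alpha$-H\"older matrix functions. By continuity and full support, these are inverse to each other everywhere, and the conjugacy equation holds everywhere.
\end{proof}

\section{Definitions and Reductions}\label{sec:defs}

\subsection{Definitions}
The local stable and unstable sets of $x\in\Sigma$ are
\[
W^s_{loc}(x)=\{y: y_n=x_n \text{ for } n\geq0\},\qquad
W^u_{loc}(x)=\{y: y_n=x_n \text{ for } n\leq0\}.
\]
We call sets of either kind \emph{local leaves}. We write $[0;w_0,\dots,w_n]$ for the cylinder $\{x: x_j=w_j \text{ for } 0\le j\le n\}$, and we discard any symbol $i$ for which $[0;i]$ is empty. If $x_0=y_0$, then
\[
[x,y]=(\dots,x_{-2},x_{-1},y_0,y_1,y_2,\dots)
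\]
is the point of $W^u_{loc}(x)\cap W^s_{loc}(y)$.

Let $\pi_s(x)=(x_n)_{n<0}$ and $\pi_u(x)=(x_n)_{n\geq0}$. These maps identify $[0;i]$ with $\pi_s([0;i])\times\pi_u([0;i])$. We say that $\mu$ has \emph{local product structure} if, on each $[0;i]$, it has a positive density with respect to $(\pi_s)_*\mu\times(\pi_u)_*\mu$. In \cite{Bu} the density is also required to be continuous. We need only the following consequence of the definition.

\begin{lem}\label{fubini}
If $E\subset\Sigma$ is a Borel set of full measure, then so is
\[
E^*=\{x\in E: [x,y]\in E \text{ for $\mu$-a.e. } y\in[0;x_0]\}.
\]
\end{lem}

\begin{proof}
The point $[x,y]$ has coordinates $(\pi_s(x),\pi_u(y))$. So the image of $\mu\times\mu$ under the bracket $[0;i]\times[0;i]\to[0;i]$ is absolutely continuous with respect to $(\pi_s)_*\mu\times(\pi_u)_*\mu$, and hence with respect to $\mu$. Thus $[x,y]\in E$ for a.e.\ pair with $x_0=y_0$, and Fubini's theorem applies.
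\end{proof}

\subsection{Reductions}
Since $\rho_\tau^\alpha=\rho_{\alpha\tau}$, we may change $\tau$ and assume that $\alpha=1$. We write $\rho=\rho_\tau$, and note that $\rho\le1$. Multiplying $A$ by $|\det A|^{-1/d}$ affects neither its regularity nor Definition \ref{defn:invariant}, so we assume that $|\det A|=1$. Invariance at $x$ then means that the norms $|v|_x=(v^T\eta_xv)^{1/2}$ satisfy
\begin{equation}\label{isometry}
|A(x)v|_{fx}=|v|_x\qquad\text{for all } v\in\R^d.
\end{equation}
We may take $\eta$ to be Borel. Let $\|\cdot\|$ be the standard Euclidean norm, and fix $R\geq1$ such that
\[
\|A(x)^{\pm1}\|\le R,\qquad \|A(x)^{\pm1}-A(y)^{\pm1}\|\le R\,\rho(x,y)\qquad\text{for all } x,y\in\Sigma.
\]

On $\mathcal C^d$ it is convenient to use the metric
\[
D(\sigma,\sigma')=\sup_{v\neq0}\left|\log\frac{(v^T\sigma v)^{1/2}}{(v^T\sigma' v)^{1/2}}\right|.
\]
If $e^{2t_1},\dots,e^{2t_d}$ are the eigenvalues of $\sigma^{-1}\sigma'$, then $D(\sigma,\sigma')=\max_i|t_i|$, while the symmetric space distance is a constant multiple of $(\sum_i t_i^2)^{1/2}$. The two metrics are therefore bi-Lipschitz equivalent, and $D$ is complete.

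\section{Proof of Main Theorem}
Let $A$ and $\eta$ be as in Theorem \ref{main}, normalized as above. For $n\geq0$ put
\[
a_n=\sup_{x\in\Sigma}\max\{\|A^n(x)\|,\|A^n(x)^{-1}\|\}.
\]
Then $1\le a_n\le R^n$ and $a_{m+n}\le a_ma_n$. By Fekete's lemma, the limit $\la=\lim_n\frac1n\log a_n\geq0$ exists. The heart of the proof is the following statement.

\begin{prop}\label{growth}
If $A$ preserves a measurable conformal structure, then $\la=0$.
\end{prop}

We first show that $\eta$ is Lipschitz along local leaves, with a constant that depends on the point. We use this to find a bounded product over every word, and deduce Proposition \ref{growth}. The proposition in turn makes the Lipschitz constant uniform.

\subsection{Regularity along leaves}
By Lusin's theorem there is a compact set $K$ with $\mu(K)>\frac12$ on which $\eta$ is continuous. Let $\Omega$ be the set of points $x$ such that \eqref{isometry} holds along the whole orbit of $x$, and both the forward and the backward orbit of $x$ visit $K$ with asymptotic frequency $\mu(K)$. This set is $f$-invariant, and it has full measure by Birkhoff's theorem.

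Put $h(x)=D(\eta_x,I)$, so that $e^{-h(x)}\|v\|\le|v|_x\le e^{h(x)}\|v\|$. For $x\in\Omega$ and $n\in\Z$ we have $|A^n(x)v|_{f^nx}=|v|_x$, and therefore
\begin{align}
h(f^nx)&\le h(x)+\log a_{|n|},\label{hgrowth}\\
\|A^n(x)^{\pm1}\|&\le e^{h(x)+h(f^nx)}.\label{ends}
\end{align}
For $x\in\Omega$ define
\[
L(x)=\sum_{n\in\Z}e^{2h(f^nx)-\tau|n|}.
\]

\begin{lem}\label{leaves}
The function $L$ is finite on $\Omega$. There is a constant $C_0$ such that, whenever $x,y\in\Omega$ lie on a common local leaf,
\[
D(\eta_x,\eta_y)\le C_0L(x)\rho(x,y)\qquad\text{and}\qquad h(y)\le(1+C_0)L(x).
\]
\end{lem}

\begin{proof}
Let $x\in\Omega$. For large $n$, let $n'\le n$ be the last time at which $f^{n'}x\in K$. The visits to $K$ have a positive asymptotic frequency, so $n'/n\to1$. By \eqref{hgrowth},
\[
h(f^nx)\le\max_Kh+(n-n')\log R=o(n).
\]
The same holds for the backward orbit, so $L(x)<\infty$.

Now let $p,q\in\Omega$ and $\|v\|=1$. The numbers $s=|A(p)v|_{fp}$ and $t=|A(q)v|_{fp}$ are both at least $R^{-1}e^{-h(fp)}$, and they differ by at most $Re^{h(fp)}\rho(p,q)$. Hence
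\[
|\log(s/t)|\le R^2e^{2h(fp)}\rho(p,q)\le R^4e^{2h(p)}\rho(p,q).
\]
By \eqref{isometry} we have $|v|_p=s$ and $|v|_q=|A(q)v|_{fq}$. The second equality shows that $|\log(t/|v|_q)|\le D(\eta_{fp},\eta_{fq})$. Therefore
\begin{equation}\label{onestep}
D(\eta_p,\eta_q)\le D(\eta_{fp},\eta_{fq})+R^4e^{2h(p)}\rho(p,q).
\end{equation}

If $y\in W^s_{loc}(x)\cap\Omega$, then $\rho(f^jx,f^jy)\le e^{-\tau j}\rho(x,y)$ for $j\geq0$. Applying \eqref{onestep} to the pairs $(f^jx,f^jy)$ with $0\le j<n$ gives
\[
D(\eta_x,\eta_y)\le D(\eta_{f^nx},\eta_{f^ny})+R^4L(x)\rho(x,y).
\]
Both orbits visit $K$ with frequency greater than $\frac12$, so they are in $K$ together for infinitely many $n$. Along these times the first term on the right tends to zero, because $\eta$ is uniformly continuous on $K$. This proves the first inequality for stable leaves. For unstable leaves, apply the same argument to $f^{-1}$ and the Lipschitz map $x\mapsto A(f^{-1}x)^{-1}$.

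The second inequality follows from the first, since $h(y)\le h(x)+D(\eta_x,\eta_y)$ and $h(x)\le e^{2h(x)}\le L(x)$.
\end{proof}

\subsection{Bounded products over arbitrary words}

\begin{lem}\label{splice}
There is a constant $C_1$ such that, for every $n\geq0$, every nonempty cylinder $[0;w_0,\dots,w_n]$ contains a point $z$ with $\|A^n(z)^{\pm1}\|\le C_1$.
\end{lem}

\begin{proof}
Choose $M$ so large that $G=\{x\in\Omega:L(x)\le M\}$ meets each of the finitely many cylinders $[0;i]$ in a set of positive measure. It suffices to find $x,x'\in G$ such that the point
\[
z=(\dots,x_{-2},x_{-1},\;w_0,\dots,w_n,\;x'_1,x'_2,\dots),\qquad x_0=w_0,\quad x'_0=w_n,
\]
with $w_0$ in position $0$, belongs to $\Omega$. Indeed, $z\in W^u_{loc}(x)$ and $f^nz\in W^s_{loc}(x')$, so Lemma \ref{leaves} bounds both $h(z)$ and $h(f^nz)$ by $(1+C_0)M$. Then \eqref{ends} gives the result with $C_1=e^{2(1+C_0)M}$.

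To find these points we use Lemma \ref{fubini} twice. The set $E=f^{-n}(\Omega^*)$ has full measure, so we can pick $x\in G\cap[0;w_0]\cap E^*$. The cylinder $[0;w_0,\dots,w_n]$ has positive measure, so it contains a point $y$ with $[x,y]\in E$. Thus $u=f^n[x,y]$ lies in $\Omega^*\cap[0;w_n]$. Since $G\cap[0;w_n]$ has positive measure, it contains a point $x'$ with $[u,x']\in\Omega$. Now $z=f^{-n}[u,x']$ lies in $\Omega$ and has the required form.
\end{proof}

\subsection{Subexponential growth}

\begin{proof}[Proof of Proposition \ref{growth}]
Let $x\in\Sigma$ be arbitrary, let $m\geq1$, and put $n=3m$. Lemma \ref{splice}, applied to the word $x_{-m},\dots,x_{4m}$, gives a point $z$ with $\|A^{5m}(z)^{\pm1}\|\le C_1$ such that $y=f^mz$ agrees with $x$ in the coordinates $-m,\dots,4m$. From $A^{5m}(z)=A^m(f^ny)A^n(y)A^m(z)$ we get
\[
\|A^n(y)^{\pm1}\|\le C_1a_m^2 .
\]
Moreover, $\rho(f^jx,f^jy)\le e^{-\tau m}$ for $0\le j<n$.

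We pass from $A^n(x)$ to $A^n(y)$ by changing one factor at a time. Put $T_j=A^{n-j}(f^jx)A^j(y)$, so that $T_0=A^n(x)$ and $T_n=A^n(y)$. Then
\begin{align*}
T_j-T_{j+1}&=A^{n-j-1}(f^{j+1}x)\,\bigl(A(f^jx)-A(f^jy)\bigr)\,A^j(y),\\
T_j^{-1}-T_{j+1}^{-1}&=A^j(y)^{-1}\,\bigl(A(f^jx)^{-1}-A(f^jy)^{-1}\bigr)\,A^{n-j-1}(f^{j+1}x)^{-1},
\end{align*}
and both have norm at most $Re^{-\tau m}a_ja_{n-j-1}$. Summing over $j$ and taking the supremum over $x$, we obtain
\begin{equation}\label{recursion}
a_{3m}\le C_1a_m^2+Re^{-\tau m}\sum_{j=0}^{3m-1}a_ja_{3m-1-j}.
\end{equation}

Let $0<\e<\tau/3$, and choose $C_\e$ such that $a_j\le C_\e e^{(\la+\e)j}$ for all $j\geq0$. By \eqref{recursion},
\[
a_{3m}\le C_1C_\e^2\,e^{2(\la+\e)m}+3mRC_\e^2\,e^{(3\la+3\e-\tau)m}.
\]
Taking logarithms, dividing by $m$ and letting $m\to\infty$ yields
\[
3\la\le\max\{2\la+2\e,\;3\la+3\e-\tau\}.
\]
The second entry is less than $3\la$, so $\la\le2\e$. As $\e$ can be arbitrarily small, $\la=0$.
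\end{proof}

\subsection{Conclusion}\label{conclusion}
By Proposition \ref{growth}, the sum $S=\sum_{n\in\Z}a_{|n|}^2e^{-\tau|n|}$ is finite. By \eqref{hgrowth}, $L\le Se^{2h}$ on $\Omega$. With $C_2=C_0S$, Lemma \ref{leaves} now gives
\begin{equation}\label{uniform}
D(\eta_p,\eta_q)\le C_2e^{2h(p)}\rho(p,q)\qquad\text{for $p,q\in\Omega$ on a common local leaf.}
\end{equation}
In particular $h(q)\le\phi(h(p))$, where $\phi$ is the increasing function $\phi(t)=t+C_2e^{2t}$.

Let $x,x'\in\Omega^*$ be distinct points with $x_0=x'_0$. The ball $\{y:\rho(x,y)\le\rho(x,x')\}$ is a cylinder contained in $[0;x_0]$, and it has positive measure. It therefore contains a point $y$ such that $[x,y]$ and $[x',y]$ both lie in $\Omega$. Consider the chain
\[
x,\quad [x,y],\quad [x',y],\quad x' .
\]
All four points belong to $\Omega$ and to the ball, whose diameter is $\rho(x,x')$. Consecutive points lie on a common local leaf. Hence $h\le\phi(\phi(\phi(h(x))))$ on the chain.

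Fixing one $x\in\Omega^*$ in each cylinder $[0;i]$ and letting $x'$ vary, we see that $h$ is bounded on $\Omega^*$, say by $H$. Letting $x$ vary as well, we see that $h\le H':=\phi(\phi(\phi(H)))$ on every such chain. Three applications of \eqref{uniform} then give
\[
D(\eta_x,\eta_{x'})\le3C_2e^{2H'}\rho(x,x').
\]
If instead $x,x'\in\Omega^*$ have $x_0\neq x'_0$, then $\rho(x,x')=1$ and $D(\eta_x,\eta_{x'})\le2H$.

Thus $\eta$ is Lipschitz on $\Omega^*$. This set has full measure and so is dense. Since $D$ is complete, $\eta|_{\Omega^*}$ extends to a Lipschitz map $\hat\eta:\Sigma\to\mathcal C^d$. The extension satisfies \eqref{isometry} on the dense set $\Omega^*\cap f^{-1}(\Omega^*)$, and hence everywhere by continuity. Theorem \ref{main} is proved. \qed

\end{document}
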